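# Arbitrarily many stable states in $\mathcal{PT}$-symmetric Bragg gratings with competing nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multistability in $\mathcal{PT}$-symmetric fiber Bragg gratings (FBGs) is usually inferred from stationary input–output curves, whose rising branches are taken to be stable. We study the time-dependent equations with cubic, quintic and septic nonlinearities. Suppose that the self-phase modulation has a nondegenerate extremum at some intensity. We prove that, for every $N$, there is an open set of parameters in the broken regime, and another in the unbroken regime, where at least $N$ exponentially stable states coexist at one input intensity. In an explicit asymptotic parameter region, every rising branch is stable and every falling branch has exactly one unstable eigenvalue. A conserved Hermitian form excludes self-pulsing at all frequencies. Away from such an extremum, and in particular for a Kerr medium, this slope rule fails. For every nonzero Kerr coefficient we also prove bistability at arbitrarily low input just below the lasing threshold.

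## I. Introduction

An optical memory needs several states that coexist at one input and recover from small disturbances. Winful, Marburger and Garmire found that the stationary response of a nonlinear grating can be multivalued [1]. Simulations later showed that its upper branches often give way to self-pulsing or chaos [2,3], as happens in nonlinear resonators [4,5]. Counting branches therefore does not count memory states.

Gain and loss add another control parameter [6,7]. Raja, Govindarajan, Mahalingam and Lakshmanan [8] computed stationary curves for a $\mathcal{PT}$-symmetric FBG with cubic, quintic and septic nonlinearities. They reported multistability in the broken regime, ramp-like branches, and low switching intensities for right incidence. Later work extended these computations to nonuniform gratings, four-wave mixing, and inhomogeneous or saturable nonlinearities [9–12]. Phang *et al.* simulated bistability with dispersive and saturable gain [13].

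The closest rigorous result is due to Pelinovsky and Scheel [14], who proved for finite passive gratings that states on falling branches are unstable. Cancelling the average Kerr nonlinearity is known to give stable optical limiting [15]. To our knowledge, the coexistence of arbitrarily many dynamically stable states has not been proved for a uniform nonlinear grating, with or without gain and loss.

Here we prove it for the model of Ref. [8], on both sides of the exceptional point. We also determine the stability of every steady state with nonzero slope at the inputs concerned. The mechanism is that competing nonlinearities can make the self-phase modulation insensitive to intensity while the cross-phase modulation remains sensitive to it. All results are analytical.

Section II sets up the model and the stability problem. Section III proves the main theorem. Section IV shows that its hypothesis on the nonlinearity cannot be dropped. Section V treats low intensities in the broken regime, and Sec. VI concludes.

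## II. Theoretical model

### A. Coupled-mode equations

With unit group velocity, the equations of Ref. [8] on $0<z<L$ are

$$
\begin{aligned}
(\partial_t+\partial_z)u&=i[\delta+f(|u|^2,|v|^2)]u+iav,\\
(\partial_t-\partial_z)v&=i[\delta+f(|v|^2,|u|^2)]v+ibu,
\end{aligned}\tag{1}
$$

with $u(0,t)=\sqrt P$, $v(L,t)=0$, and

$$
f(A,B)=\gamma(A+2B)-\Gamma(A^2+6AB+3B^2)+\sigma(A^3+12A^2B+18AB^2+4B^3).
$$

For left incidence, $a=k+g$ and $b=k-g$, where $k>0$ is the coupling and $g\ge0$ is the gain/loss parameter. Right incidence exchanges $a$ and $b$. The regime is unbroken for $g<k$ and broken for $g>k$.

A steady state is determined by its output $I=|u(L)|^2$. We call $dP/dI$ its *slope*. The self- and cross-phase modulation produced by the forward wave are

$$
\begin{aligned}
S(A)&=f(A,0)=\gamma A-\Gamma A^2+\sigma A^3,\\
S_\times(A)&=f(0,A)=S(A)+AS'(A).
\end{aligned}\tag{2}
$$

### B. Eigenvalues and stability

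We call a steady state *exponentially stable* if, under the full nonlinear equations at fixed input, every sufficiently small perturbation remains bounded in the supremum norm by $Ce^{-\omega t}$ times its initial size, for some $C,\omega>0$. We call it *unstable* if its linearization has an eigenvalue with positive real part.

All systems below have the form

$$
y_t+\mathrm{diag}(1,1,-1,-1)\,y_z=F(y),\qquad y=(y_+,y_-)\in\mathbb R^2\times\mathbb R^2,
$$

on an interval $[0,\ell]$, with $F$ smooth and with $y_+(0,t)$ and $y_-(\ell,t)$ fixed. Let $Q=F'(y)$ along a steady state. Put $s=\ell-z$, and write a dot for $d/ds$. Perturbations proportional to $e^{\lambda t}$ obey

$$
\dot\Psi_+=\lambda\Psi_+-(Q\Psi)_+,\qquad \dot\Psi_-=-\lambda\Psi_-+(Q\Psi)_- .
$$

Take the $4\times2$ matrix solution with $\Psi_+(0)=\mathrm{Id}$ and $\Psi_-(0)=0$. The eigenvalues are the zeros of the entire Evans function $\Delta(\lambda)=\det\Psi_+(\ell)$, which is real for real $\lambda$. We count them with multiplicity. The following lemma is standard, and we include its proof for completeness.

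**Lemma 1.**

(i) *As $|\lambda|\to\infty$ with $\operatorname{Re}\lambda\ge-1$,*

$$
e^{-2\lambda s}\det\Psi_+(s)\to\exp\Big(-\int_0^s\operatorname{tr}Q_{++}\Big)>0,
$$

*uniformly for $s\in[0,\ell]$ and for $Q$ bounded in $C^1$.*

(ii) *If $\Delta$ has no zero with $\operatorname{Re}\lambda\ge0$, the steady state is exponentially stable.*

*Proof.* (i) The matrix $\tilde\Psi=e^{-\lambda s}\Psi$ satisfies

$$
\tilde\Psi_+=\mathrm{Id}-\int_0^s(Q\tilde\Psi)_+\,ds',\qquad
\tilde\Psi_-=\int_0^se^{-2\lambda(s-s')}(Q\tilde\Psi)_-\,ds'.
$$

Gronwall's inequality bounds $\tilde\Psi$, and hence $d\tilde\Psi_+/ds$, uniformly in $\lambda$. Integrate the term $Q_{-+}\tilde\Psi_+$ by parts and apply Gronwall's inequality again. This gives $\tilde\Psi_-=O(1/|\lambda|)$, and Liouville's formula gives the limit.

(ii) Let $T(t)$ be the linearized semigroup. Let $T_0(t)$ be the semigroup obtained by deleting the off-diagonal blocks $Q_o$ of $Q$. It vanishes for $t\ge\ell$. With $*$ denoting convolution in time, Duhamel's formula gives

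$$
T=T_0+T_1+T*Q_oT_1,\qquad T_1=T_0*Q_oT_0 .
$$

In the integral over $t'$ defining $T_1(t)$, the initial datum is evaluated at $z\mp(t-2t')$. Using this point as the integration variable shows that $T_1(t)$ maps $L^1$ boundedly into $L^\infty$. Since $T$ is bounded on $L^\infty$ over finite times, $T(\ell)$ also maps $L^1$ boundedly into $L^\infty$. It therefore has a bounded kernel and is compact on $L^2$.

For an eventually compact semigroup, the growth bound is the supremum of the real parts of the generator's eigenvalues [16]. This is negative by (i) and the hypothesis. Thus $T(t)$ decays exponentially in $L^2$, and then in $L^\infty$ because $T(t)=T(\ell)T(t-\ell)$. The nonlinear remainder is quadratic in $L^\infty$, so a contraction argument for Duhamel's formula in an exponentially weighted norm completes the proof. ∎

By (i), eigenvalues cannot enter the right half-plane from infinity. Rouché's theorem then shows that unstable eigenvalues persist under small changes of parameters, and that such changes cannot increase the number of eigenvalues in $\operatorname{Re}\lambda\ge0$.

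## III. Multistability in the unbroken and broken $\mathcal{PT}$-symmetric regimes

Consider left incidence. Fix the material and an intensity $P_*>0$ with

$$
c=S'(P_*)+S_\times'(P_*)\ne0 .
$$

For constants $K>0$, $\mu$ and $D_0$, set

$$
k=\frac KL,\qquad g^2=k^2-\frac{\mu}{cP_*L^3},\qquad
2\delta=\frac{D_0}L-S(P_*)-S_\times(P_*).\tag{3}
$$

The grating is in the broken regime exactly when $\mu c<0$. We take $L$ large at fixed grating strength $K=kL$. After rescaling $z$ and $t$, this is equivalent to fixing the length and coupling and multiplying $\gamma,\Gamma,\sigma$ by a large common factor.

**Theorem 1.** *Suppose $S'(P_*)=0$ and $S''(P_*)\ne0$, so that $c=P_*S''(P_*)$. Fix any $K>0$.*

(a) *Let $\eta>0$, $\mu D_0<0$ and $27|\mu|<2(|D_0|-\eta)^3$. For all sufficiently large $L$, every steady state whose input satisfies*

$$
|P-P_*|\le\frac{\eta}{|c|L}\tag{4}
$$

*obeys the following rule. If its slope is positive, it is exponentially stable. If its slope is negative, it has exactly one eigenvalue in $\operatorname{Re}\lambda\ge0$, and that eigenvalue is real and positive.*

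(b) *Given $N\ge2$, take $|D_0|=200N$, $\mu=-D_0^3/32$ and $\eta=1$. For all sufficiently large $L$, at least $N$ exponentially stable states coexist at all but finitely many inputs in (4). The regime is broken if $cD_0>0$ and unbroken if $cD_0<0$. These states persist, and remain stable, under small changes of all parameters.*

For $\gamma,\Gamma>0$ and $\sigma\ge0$, the hypothesis holds whenever $\Gamma^2>3\gamma\sigma$, with

$$
P_*=\frac{\gamma}{\Gamma+\sqrt{\Gamma^2-3\gamma\sigma}} .
$$

This includes every cubic–quintic medium considered in Ref. [8]. The rest of this section proves the theorem.

### A. Reduction near the exceptional point

For later use we allow any value of $\vartheta=S'(P_*)/c$. Theorem 1 concerns $\vartheta=0$. Write $A=|u|^2$ and $B=|v|^2$, and define $x,\psi,w$ by

$$
A=P_*+\frac{x-D_0}{cL},\qquad
u=\sqrt A\,e^{i\psi+i[\delta+S(P_*)]z},\qquad
v=\frac{w\,e^{i[\delta+S(P_*)]z}}{ca\sqrt{P_*}\,L^2}.
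$$

This change of variables is smooth and locally invertible where $u\ne0$, so it preserves stability. Measure $z$ and $t$ in units of $L$, and put $\partial_\pm=\partial_t\pm\partial_z$. Equations (1) become exactly

$$
\begin{aligned}
\partial_+x&=-2\sqrt{A/P_*}\,\operatorname{Im}(we^{-i\psi}),\\
\partial_+\psi&=L[f(A,B)-S(P_*)]+\frac{\operatorname{Re}(we^{-i\psi})}{cL\sqrt{AP_*}},\\
\partial_-w&=i\{D_0+L[f(B,A)-S_\times(P_*)]\}w+i\mu\sqrt{A/P_*}\,e^{i\psi}.
\end{aligned}\tag{5}
$$

The boundary conditions are $x=D:=D_0+cL(P-P_*)$ and $\psi=0$ at $z=0$, and $w=0$ at $z=1$.

We have $aL=K+[K^2-\mu/(cP_*L)]^{1/2}$, so $B=O(L^{-2})$ for bounded $w$. The right-hand sides of (5) therefore extend smoothly to $1/L=0$ on bounded sets of $(x,\psi,w)$. In terms of $V=we^{-i\psi}=X+iY$, the limit is

$$
\partial_+x=-2Y,\qquad \partial_+\psi=\vartheta(x-D_0),\qquad
\partial_-V=i(x-2\psi_t)V+i\mu .\tag{6}
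$$

This system is invariant under

$$
(x,\psi,V,\mu,D_0)\mapsto(-x,-\psi,\bar V,-\mu,-D_0),
$$

which exchanges the broken and unbroken regimes. We may therefore assume $D_0>0$ and $\mu=-M<0$.

### B. Steady states

Put $s=1-z$, and let $h=D_0+cL(I-P_*)$ be the value of $x$ at the output. The steady states of (6) solve

$$
\dot x=2Y,\qquad \dot X=-xY,\qquad \dot Y=xX-M,\qquad (x,X,Y)|_{s=0}=(h,0,0).\tag{7}
$$

The solution exists for all $s$, and differentiation gives

$$
X=\tfrac14(h^2-x^2),\qquad X^2+Y^2=M(h-x).\tag{8}
$$

The limiting input–output relation is $D=\mathcal D(h):=x|_{s=1}$. By (8), $\mathcal D(h)\le h$.

Now assume $27M<2h^3$. The equation

$$
r(2h-r^2)=4\sqrt M\sin\chi\tag{9}
$$

then has a unique smooth solution $r(\chi,h)$ with $r^2<2h/3$. Define $\chi(s)$ by

$$
\dot\chi=\Omega:=\tfrac14(2h-3r^2)>0,\qquad \chi(0)=0 .
$$

Then $\dot r=\sqrt M\cos\chi$, and substitution shows that (7) is solved by

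$$
x=h-r^2,\qquad V=-i\sqrt M\,re^{i\chi}.\tag{10}
$$

At fixed $\chi$, Eq. (9) gives $\partial_h(r^2)=-r^2/\Omega$, so $\partial_h\Omega\ge1/2$. Differentiate $s=\int_0^\chi d\chi'/\Omega$ with respect to $h$, and use $\Omega\le h/2$. At fixed $s$ this yields

$$
\partial_h\chi\ge\frac{s\Omega}{h},\qquad
\partial_hx=1+\frac{r^2+2Y\,\partial_h\chi}{\Omega}.\tag{11}
$$

In particular, $\partial_hx=0$ forces $Y<0$.

### C. Absence of oscillatory instabilities

Let $(\xi,\varphi,p,q)e^{\lambda t}$ be a perturbation of $(x,\psi,X,Y)$. Linearizing (6) gives

$$
\begin{aligned}
\dot\xi&=\lambda\xi+2q,&\qquad \dot p&=-\lambda p-xq-Y(\xi-2\lambda\varphi),\\
\dot\varphi&=\lambda\varphi-\vartheta\xi,& \dot q&=-\lambda q+xp+X(\xi-2\lambda\varphi).
\end{aligned}\tag{12}
$$

Set $\vartheta=0$ and take the solution starting from $(1,0,0,0)$. Then $\varphi\equiv0$, and the limiting Evans function is $e^\lambda\xi(1;\lambda)$.

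Introduce

$$
\rho=M/h>0,\qquad \alpha=x-h,\qquad U=X-\rho .
$$

By (7), $\dot\alpha=2Y$, $\dot U=-xY$ and $\dot Y=xU+\rho\alpha$. Hence

$$
R^2:=U^2+Y^2=\rho^2+\tfrac12\rho\alpha^2>0 .\tag{13}
$$

Define also

$$
n=Up+Yq,\qquad \tau=Uq-Yp,\qquad G=\alpha\xi-2n/\rho .
$$

Equations (12) imply

$$
\begin{aligned}
\dot n&=-\lambda n+\rho(\alpha q+Y\xi),\\
\dot\tau&=-\lambda\tau-\rho\alpha p+(R^2+\rho U)\xi,\\
\dot G&=\lambda(\alpha\xi+2n/\rho).
\end{aligned}\tag{14}
$$

The next lemma is the central step. For $\vartheta=0$ and $\psi=0$, system (6) is a degenerate form of the reduced Maxwell–Bloch equations [17], and their zero-curvature representation suggests the form $H$ below. Integrable structure has been used before to prove stability of periodic waves and solitons [18,19]. Here it is adapted to a driven boundary problem, and the verification needs only differentiation.

**Lemma 2.** *For $\lambda=i\nu/2$ with $\nu$ real, and for every $s$,*

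$$
4\rho\nu\operatorname{Im}(\bar\xi\tau)\le R^2\nu^2(|\xi|^2-1).\tag{15}
$$

*Proof.* Let $J=\operatorname{Im}(\bar pq)$ and

$$
H=|G|^2-\nu^2|\xi|^2+\frac{2\nu^2}{\rho}(|p|^2+|q|^2)+\frac{4\nu}{\rho}\big[\operatorname{Im}(\bar\xi\tau)-\alpha J\big].
$$

From (12) and (14),

$$
\begin{aligned}
\tfrac d{ds}|G|^2&=-(4\nu\alpha/\rho)\operatorname{Im}(\bar\xi n),\\
\tfrac d{ds}|\xi|^2&=4\operatorname{Re}(\bar\xi q),\\
\tfrac d{ds}(|p|^2+|q|^2)&=2\operatorname{Re}(\bar\xi\tau)+2\rho\operatorname{Re}(\bar\xi q),\\
\tfrac d{ds}\operatorname{Im}(\bar\xi\tau)&=-\nu\operatorname{Re}(\bar\xi\tau)+2YJ-\rho\alpha\operatorname{Im}(\bar\xi p),\\
\tfrac d{ds}(\alpha J)&=2YJ-\alpha\operatorname{Im}(\bar\xi n)-\rho\alpha\operatorname{Im}(\bar\xi p).
\end{aligned}
$$

All terms cancel in $\dot H$, so $H=H(0)=-\nu^2$.

Next use $R^2(|p|^2+|q|^2)=|n|^2+|\tau|^2$ and $R^2J=\operatorname{Im}(\bar n\tau)$. In the latter, substitute $n=\rho(\alpha\xi-G)/2$. With (13), the identity $H=-\nu^2$ becomes

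$$
\frac{\rho^3}2|G|^2+\Big|\nu\tau+\frac{i\rho\alpha}2G\Big|^2+\nu^2|n|^2+2\rho^2\nu\operatorname{Im}(\bar\xi\tau)
=\frac{\rho R^2}2\nu^2(|\xi|^2-1).
$$

Dropping the three nonnegative terms gives (15). ∎

**Lemma 3.** *If $\vartheta=0$ and $0<27M<2h^3$, the limiting Evans function has at most one zero in $\operatorname{Re}\lambda\ge0$.*

*Proof.* We follow the zeros of $\xi(s;\cdot)$ as $s$ increases from 0 to 1. By (15), there is no nonzero imaginary zero.

Suppose $\xi(s_0;0)=0$. At $\lambda=0$ we have $(\xi,p,q)=\partial_h(x,X,Y)$, and $G\equiv0$ by (14). At $s_0$ it follows that $n=0$, that $p=h/2$ by (8), and that $Y<0$ by (11). The identity $R^2p=Un-Y\tau$ then gives $\tau_0:=\tau(s_0;0)>0$.

Insert $\xi(s_0;i\nu/2)=\tfrac{i\nu}2\,\partial_\lambda\xi(s_0;0)+O(\nu^2)$ into (15), divide by $\nu^2$, and let $\nu\to0$. The result is

$$
\partial_\lambda\xi(s_0;0)\ge\frac{R^2}{2\rho\tau_0}>0 .
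$$

For $s$ near $s_0$ there is therefore exactly one zero near the origin. It is real, and it is positive exactly when $\xi(s;0)<0$.

Let $\mathcal N(s)$ count the zeros in $\operatorname{Re}\lambda>0$. Together with Lemma 1(i), these facts show that $\mathcal N(s)-\mathbf 1_{\{\xi(s;0)<0\}}$ is locally constant. It vanishes at $s=0$, where $\xi\equiv1$, and hence vanishes throughout. Since any zero at the origin is simple, the lemma follows. ∎

### D. Proof of Theorem 1

**(a)** We first locate all the steady states. In the original variables, Eqs. (1) give $\big|\,|u|'\big|\le|a||v|$ and $\big|\,|v|'\big|\le|b||u|$. Therefore

$$
\sup\big||u|-\sqrt P\big|\le|ab|L^2\sup|u|=\frac{|\mu|}{|c|P_*L}\sup|u| .
$$

Thus $u\ne0$ and $h$ is bounded, uniformly for large $L$ and inputs in (4).

On bounded intervals of $h$, the input–output function $\mathcal D_L$ of (5) converges uniformly to $\mathcal D$. Since $\mathcal D(h)\le h$, every such state has $h\ge D_0-\eta-o(1)$. All these values of $h$ therefore lie in a fixed compact subset of $\{2h^3>27M\}$.

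By Lemmas 1(i) and 3 and compactness, for large $L$ the exact Evans function $\Delta$ has at most one zero in $\operatorname{Re}\lambda\ge0$. Such a zero must be real and simple.

At $\lambda=0$, the two columns of $\Psi$ come from varying $h$ and from rotating the common phase of the fields. The rotation leaves $x$ unchanged and shifts $\psi$ uniformly. Hence

$$
\Delta(0)=\mathcal D_L'(h)=dP/dI,
$$

a relation of the kind found in Ref. [14]. By Lemma 1(i), $\Delta(\lambda)>0$ for large positive $\lambda$.

If the slope is negative, there is consequently exactly one positive zero. If the slope is positive, the number of positive zeros is even, and so is zero. Lemma 1(ii) then gives exponential stability.

**(b)** Here $M=250000N^3$, and the hypothesis of (a) holds. Consider

$$
D_0+2\le h\le D_0+2+16N\le217N .
$$

Since $16M\le25h^3/27$, Eq. (9) gives $r^2\le h/3$. Thus $\Omega\ge h/4$, and (11) gives $\partial_h\chi(1)\ge1/4$. Across this interval, $\chi(1)$ increases by at least $4N>(N+\frac12)\pi$.

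There are therefore points $h_1<h_1'<\dots<h_N<h_N'$ with $|\sin\chi(1)|=1$ at each $h_j$ and $\sin\chi(1)=0$ at each $h_j'$. At $h_j$, Eq. (9) gives $r^2\ge4M/h_j^2>21N$, while $r=0$ at $h_j'$. Hence

$$
\mathcal D(h_j)\le D_0-8,\qquad \mathcal D(h_j')\ge D_0+2 .
$$

For large $L$, the function $\mathcal D_L$ rises from below $D_0-1$ to above $D_0+1$ across each of the $N$ disjoint intervals $[h_j,h_j']$. It is analytic and nonconstant, so it has only finitely many critical values there. Every other $D\in[D_0-1,D_0+1]$ is attained with positive slope in each interval. These $N$ states are exponentially stable by (a).

Their persistence follows from the implicit function theorem and Lemma 1. Finally, $g>k$ is equivalent to $\mu c<0$, and hence to $cD_0>0$. ∎

## IV. Role of the competing nonlinearities

The condition $S'(P_*)=0$ is necessary for the slope rule to hold throughout the region of Theorem 1(a).

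**Theorem 2.** *Suppose $c\ne0$ and $S'(P_*)\ne0$. In either $\mathcal{PT}$ regime there are $\mu,D_0$, with $\mu D_0<0$ and $27|\mu|<2|D_0|^3$, for which the following holds. For all sufficiently large $L$, the grating (3) has a steady state at $P=P_*$ with positive slope and a nonreal unstable eigenvalue.*

*Proof.* Put $M=mh^2$ with $m=1/|\vartheta|$, and let $h\to\infty$. With $\Theta=2\chi$, Eqs. (9) and (10) give

$$
r^2=2m(1-\cos\Theta)+O(1/h),\qquad
V/h=m(1-e^{i\Theta})+O(1/h),\qquad
\dot\Theta=h-\tfrac32r^2 .
$$

For real $\lambda$, set $p+iq=hZe^{i\Theta}$ and $\zeta=\xi+2p/h$. Equations (12) become

$$
\begin{aligned}
\dot\zeta&=\lambda(\xi-2p/h)+2r^2q/h-2(Y/h)(\xi-2\lambda\varphi),\\
\dot\varphi&=\lambda\varphi-\vartheta\xi,\\
\dot Z&=-\lambda Z+\tfrac i2r^2Z+i(\xi-2\lambda\varphi)(V/h)e^{-i\Theta},
\end{aligned}
$$

where $\xi=\zeta-2\operatorname{Re}(Ze^{i\Theta})$. Written in real components, this system extends analytically to complex $\lambda$.

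Up to $O(1/h)$, its coefficients are trigonometric polynomials in $\Theta$. Since $\dot\Theta=h+O(1)$, we have $\int_0^se^{ij\Theta}ds'=O(1/h)$ for each integer $j\ne0$. Integration by parts and Gronwall's inequality therefore allow the coefficients to be replaced by their averages over $\Theta$. The error is $O(1/h)$, locally uniformly in $\lambda$. The averaged system is

$$
\dot\zeta=\lambda\zeta,\qquad
\dot\varphi=\lambda\varphi-\vartheta\zeta,\qquad
\dot Z=-\lambda Z-im(\zeta-2\lambda\varphi).
$$

Solving with $Z(0)=0$ and $(\zeta,\varphi)(0)=(1,\vartheta)$ and $(0,1)$ gives

$$
e^{-2\lambda}\Delta(\lambda)=1-2m\sin\Theta(1)\Big[\vartheta e^{-2\lambda}+(1-\vartheta)\frac{1-e^{-2\lambda}}{2\lambda}\Big]+O(1/h).\tag{16}
$$

Choose $h\to\infty$ along values with $\sin\Theta(1)=-1$. The slope $\Delta(0)$ then tends to $1+2m>0$.

Under the shifts $\lambda\mapsto\lambda+i\pi j$ with $j\to\infty$, the limit of (16) tends to $1+2\operatorname{sgn}(\vartheta)e^{-2\lambda}$. This function has zeros with real part $\frac12\ln2$. By Hurwitz's theorem, the limit of (16) has a nonreal zero with positive real part, and so does $\Delta$ for large $h$.

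Fix such an $h$ and set $D_0=\mathcal D(h)=h+O(1)$. Then $27M<2D_0^3$ if $h$ is large enough. The state at $P=P_*$, its positive slope and its unstable eigenvalue all persist for large finite $L$. The symmetry of (6) gives the other regime. ∎

Equation (16) separates the two nonlinear effects. Self-phase modulation produces the sharp round-trip delay $e^{-2\lambda}$ responsible for the Ikeda instability [4]. Cross-phase modulation is averaged over the round trip, as is known for Fabry–Pérot resonators [5]. A Kerr medium has $\vartheta=1/3$ at every intensity, whereas competing nonlinearities allow $\vartheta=0$.

## V. Low-intensity states in the broken $\mathcal{PT}$-symmetric regime

We now fix $k$ and $L$, allow either direction of incidence, and write $\kappa=\sqrt{g^2-k^2}$. The linear grating has its familiar lasing threshold at $\kappa L=\pi/2$ (see Refs. [20,21]). Part (a) below records a consequence of this threshold. Part (b) gives dynamically stable bistability without the hypothesis of Theorem 1.

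**Theorem 3.** *Let $\Gamma$ and $\sigma$ be arbitrary.*

(a) *If $\kappa L>\pi/2$, then for each $\delta$ all steady states with sufficiently small output are unstable.*

(b) *Let $\gamma\ne0$ and $d>\sqrt3$. Choose $\Pi_0$ strictly between the two critical values of $\Pi(j)=j[1+(j-d)^2]$. For $\kappa L<\pi/2$, put*

$$
\epsilon=\cos\kappa L,\qquad
\delta=-d\kappa\epsilon\operatorname{sgn}\gamma,\qquad
P=\frac{2\kappa|a|}{3|\gamma|g}\,\Pi_0\,\epsilon^3 .\tag{17}
$$

*For all sufficiently small $\epsilon>0$, two exponentially stable states coexist at this input.*

*Proof.* At zero intensity, $\Delta(\lambda)=W(\lambda-i\delta)W(\lambda+i\delta)$, where

$$
W(\lambda)=\cosh\omega L+\frac\lambda\omega\sinh\omega L,\qquad \omega^2=\lambda^2-\kappa^2 .
$$

(a) For $0<\phi<\pi/2$,

$$
W(\kappa\sin\phi)=\frac{\cos(\kappa L\cos\phi-\phi)}{\cos\phi}.
$$

The argument of the cosine in the numerator decreases from $\kappa L$ to $-\pi/2$, so it passes through $\pi/2$. This gives an unstable eigenvalue, which persists for small $I$.

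(b) On the imaginary axis, $W$ vanishes only if $\lambda=0$ and $\cos\kappa L=0$. Increase the length from zero and use Lemma 1(i). At threshold, the only zero of $W$ in $\operatorname{Re}\lambda\ge0$ is then the origin, where $W'(0)=1/\kappa$. Near threshold, only the two eigenvalues close to the origin can therefore cause instability.

Integrating the steady equations from the output gives $u(0)=u(L)\Phi$, with $\Phi$ smooth in $(I,\delta,\epsilon)$. At $I=\delta=0$ we have $\Phi=\epsilon$. The linear solution at threshold is

$$
u_0=\sin\kappa z,\qquad v_0=-i(\kappa/a)\cos\kappa z .
$$

Put $(\tilde u,\tilde v)=(u,v)/u(L)$. At threshold, to first order in $\delta$ and $I$,

$$
(\tilde uv_0-\tilde vu_0)'=i\big[2\delta+3\gamma I(|u_0|^2+|v_0|^2)\big]u_0v_0 .
$$

Integration over the grating yields

$$
\Phi=\epsilon-i(\delta/\kappa+\beta I)+O(\epsilon^2+\delta^2+I^2),\qquad
\beta=\frac{3\gamma}{4\kappa}\Big(1+\frac{\kappa^2}{a^2}\Big)=\frac{3\gamma g}{2\kappa|a|}.
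$$

With $I=\epsilon j/|\beta|$, the relation $P=I|\Phi|^2$ becomes $\Pi(j)+O(\epsilon)=\Pi_0$, with the error measured in $C^1$ on bounded intervals. For small $\epsilon$ it has two solutions with $\Pi'(j)>0$.

At $\lambda=0$, the matrix $\Psi_+(L)$ is the real Jacobian of the map $u(L)\mapsto u(0)$. It equals $\epsilon\mathcal J+O(\epsilon^2)$, where $\operatorname{tr}\mathcal J=2$ and $\det\mathcal J=\Pi'(j)$. Its $\lambda$-derivative is $\mathrm{Id}/\kappa+O(\epsilon+|\lambda|)$. Hence, locally uniformly in $\Lambda$,

$$
\epsilon^{-2}\Delta(\kappa\epsilon\Lambda)\to\Lambda^2+2\Lambda+\Pi'(j).
$$

Both small eigenvalues have negative real part when $\Pi'(j)>0$. Lemma 1(ii) completes the proof. ∎

The broken-regime switching curves of Ref. [8] use $k=4$, $L=2$ and $g\ge4.6$, so that $\kappa L>4.5$. By part (a), the low-intensity end of each of those curves, including the ramp-like ones, is unstable. The reduction of switching intensity under right incidence does hold for stable states: in (17), reversing the direction multiplies the required input by $(g-k)/(g+k)$.

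## VI. Conclusion

A uniform $\mathcal{PT}$-symmetric grating with competing nonlinearities can hold arbitrarily many exponentially stable states at one input, in either regime and at any prescribed strength $kL$. Near an extremum of the self-phase modulation, the slope of the input–output curve decides stability throughout the region of Theorem 1. Without that tuning, the same region contains rising branches with oscillatory instabilities. Two stable states can be obtained at arbitrarily low input for any nonzero Kerr coefficient.

These results concern the ideal model (1), without gain saturation or material dispersion. The stability proved is local, and we have not estimated how large $L$ must be. For fixed $N$, both the input window and the spacing of the output levels are of order $1/L$. Whether a pure Kerr grating can support arbitrarily many stable states in some other parameter range is not settled here.

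## References

1. H. G. Winful, J. H. Marburger, and E. Garmire, Appl. Phys. Lett. **35**, 379 (1979).
2. H. G. Winful and G. D. Cooperman, Appl. Phys. Lett. **40**, 298 (1982).
3. C. M. de Sterke and J. E. Sipe, Phys. Rev. A **42**, 2858 (1990).
4. K. Ikeda, Opt. Commun. **30**, 257 (1979).
5. W. J. Firth, Opt. Commun. **39**, 343 (1981); W. J. Firth, J. B. Geddes, N. J. Karst, and G.-L. Oppo, Phys. Rev. A **103**, 023510 (2021).
6. Z. Lin *et al.*, Phys. Rev. Lett. **106**, 213901 (2011).
7. J. Liu *et al.*, Laser Phys. **25**, 015102 (2015).
8. S. Vignesh Raja, A. Govindarajan, A. Mahalingam, and M. Lakshmanan, *Multifaceted dynamics and gap solitons in $\mathcal{PT}$-symmetric periodic structures*, arXiv:1908.10394.
9. *Nonlinear nonuniform $\mathcal{PT}$-symmetric Bragg grating structures*, arXiv:1910.03554.
10. *Low-power optical bistability in $\mathcal{PT}$-symmetric chirped Bragg gratings with four-wave mixing*, arXiv:2201.00760.
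11. *Inhomogeneous nonlinearity meets $\mathcal{PT}$-symmetric Bragg structures: Route to ultra-low power steering and peculiar stable states*, arXiv:2207.01820.
12. S. Vignesh Raja, A. Govindarajan, and M. Lakshmanan, *Unique multistable states in periodic structures with saturable nonlinearity*, Parts I and II, arXiv:2404.13724 and arXiv:2404.13828.
13. S. Phang, A. Vukovic, H. Susanto, T. M. Benson, and P. Sewell, Opt. Lett. **39**, 2603 (2014).
14. D. E. Pelinovsky and A. Scheel, J. Nonlinear Sci. **13**, 347 (2003).
15. D. Pelinovsky and E. H. Sargent, J. Opt. Soc. Am. B **19**, 1873 (2002).
16. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000), Secs. IV.3 and V.3.
17. J. C. Eilbeck, J. D. Gibbon, P. J. Caudrey, and R. K. Bullough, J. Phys. A **6**, 1337 (1973).
18. N. Bottman, B. Deconinck, and M. Nivala, J. Phys. A **44**, 285201 (2011).
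19. D. E. Pelinovsky and Y. Shimabukuro, Lett. Math. Phys. **104**, 21 (2014).
20. H. Kogelnik and C. V. Shank, J. Appl. Phys. **43**, 2327 (1972).
21. S. Longhi, Phys. Rev. A **82**, 031801(R) (2010).
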